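\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\td}{td}

\begin{document}

\begin{center}
{\LARGE\bf Hopf algebra approach to the depth of\\[2mm]
subtractions in renormalization}\\[1cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The counterterm of a Feynman graph is assembled from nested subtractions.
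We determine how deeply they have to be nested. For arbitrary regularized
characters the least possible depth equals, graph by graph, the derived
length of a nilpotent Lie algebra attached to the graph. A finite product
extending Spitzer's identity attains this depth for every Rota--Baxter
scheme, and in minimal subtraction no formula does better. For local
characters in dimensional regularization, depth two suffices at every
loop order, and depth one in general does not.
\end{abstract}

\tableofcontents

\section{Introduction and Overview}

Perturbative quantum field theory owes its predictive power to a
systematic way of removing ultraviolet divergences. In the form given to
it by Bogoliubov and Parasiuk~\cite{BP}, the procedure works from the
inside of a Feynman graph outwards. One subtracts the divergences of the
smallest subgraphs, inserts the results into larger subgraphs, and
subtracts again. Zimmermann's forest formula~\cite{Zimmermann} solves this
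recursion but keeps its nesting, so that at $n$ loops as many as $n$
subtraction operators may stand inside one another.

The algebra behind the procedure is now well understood. Feynman graphs
generate a Hopf algebra~\cite{Kreimer}, regularized Feynman rules define a
character $\phi$ of it, and Connes and Kreimer identified renormalization
with the Birkhoff decomposition
$\phi=\phi_-^{-1}\star\phi_+$~\cite{CK1,CK2}. The central theorem of the
review by Ebrahimi-Fard and Kreimer \cite[Theorem~4.1]{EK}, which goes
back to their work with Guo~\cite{EGK}, gives this decomposition for every
idempotent Rota--Baxter subtraction operator $R$. It also writes the two
factors as exponentials, by means of a Baker--Campbell--Hausdorff (BCH)
recursion $\chi$. If the group of characters is abelian, $\chi$ is the
identity and one recovers Spitzer's formula~\cite{Spitzer}, in which no
subtraction is nested in another. In general the nesting returns inside
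$\chi$. One may therefore ask how much of it is really necessary.

We answer this question. Call the \emph{depth} of a formula the largest
number of operators $R$ nested in it. To a graph $\Gamma$ we attach the
derived length $\delta(\Gamma)$ of the Lie algebra of infinitesimal
characters, restricted to the subcoalgebra generated by $\Gamma$. There
are two main results.

\begin{itemize}
\item For arbitrary characters, the least depth of a formula for
$\phi_-(\Gamma)$, or for $\phi_+(\Gamma)$, is exactly $\delta(\Gamma)$
(Theorem~\ref{thm:main}). The upper bound is an explicit product, valid
for every Rota--Baxter operator. The lower bound holds already for minimal
subtraction, and against formulas of any length.

\item For local characters in minimal subtraction, whose counterterms do
not depend on the unit of mass, depth two suffices for all graphs at all
loop orders (Theorem~\ref{thm:local}). Unless the group of characters is
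abelian, two cannot be replaced by one.
\end{itemize}

We also evaluate $\delta$ in three cases. Its maximum over graphs of
quantum electrodynamics (QED) with at most $n$ loops is
$\lfloor\log_2n\rfloor+1$. On a rooted tree with distinct decorations it
is the tree-depth known from graph theory. On the $n$-loop coefficient of
the effective coupling it is $\lfloor\log_2(n+1)\rfloor$.\medskip

Several lines of earlier work bear on these results. The BCH recursion was
developed further in~\cite{EGM}. Closed solutions of Bogoliubov's
recursion were found by Ebrahimi-Fard, Manchon and Patras~\cite{EMP} and
by Menous~\cite{Menous}. As written, these formulas have depth up to $n$
at $n$ loops. Schemes without the Rota--Baxter property are treated
in~\cite{EP2}, and the factorization has since become part of the theory
of Rota--Baxter groups~\cite{GLS,BGW}.

The closest predecessor is the accelerated Zassenhaus recursion of
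Ebrahimi-Fard and Patras \cite[Section~2]{EP1}. It doubles the loop order
in each step, which in our terms gives depth $\lfloor\log_2n\rfloor+1$.
This is the best earlier bound known to us, for local characters as well
as for arbitrary ones, and we know of no earlier lower bound. Our product
formula comes from their recursion by dropping its truncation in the loop
number, after which the derived series governs it. The main new points are
the matching lower bound and the constant bound in the local case.

That solvability should control nesting is familiar from the Galois theory
of radicals and of quadratures. Schneider~\cite{Schneider} has given
algorithms which minimize the depth of nested sums. Our lower bound takes
finite differences of indicator functions of cones and pairs them with Lie
elements, an idea found in the work of Liu, Norledge and Ocneanu on the
Steinmann relations~\cite{LNO,NO}. The description of tree-depth that we
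use is essentially that of Dvo\v{r}\'ak, Giannopoulou and
Thilikos~\cite{DGT}. The simple-pole property of local characters comes
from the renormalization group analysis in~\cite{CK2,EGP,KP}.\medskip

Section~\ref{sec:setting} defines the depth and the invariant $\delta$,
and Section~\ref{sec:examples} computes $\delta$ for QED and for rooted
trees. The factorization of least depth is the subject of
Section~\ref{sec:main}. We apply it to the coupling constant in
Section~\ref{sec:diffeo} and turn to local characters in
Section~\ref{sec:local}. Two elementary lemmas are proved in an appendix.

\section{From Bogoliubov's formula to the derived series}
\label{sec:setting}

Throughout, $\cH=\bigoplus_{n\ge0}\cH_n$ is a connected graded commutative
Hopf algebra over a field $\KK$ of characteristic zero, with
finite-dimensional components, coproduct $\Delta$, counit $\bar e$ and
antipode $S$. We write $\cL$ for the Lie algebra of its infinitesimal
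characters, the linear forms which vanish on $\cH_0+(\ker\bar e)^2$. Those
supported on $\cH_n$ form the subspace $\cL_n$. By the Milnor--Moore
theorem~\cite{MM}, every linear form on $\cH$ agrees, up to any given
degree, with a linear combination of convolution products of elements of
$\cL$, the empty product included.

The target $A$ is a commutative unital $\KK$-algebra with a linear map $R$
such that
\begin{equation}\label{eq:RB}
 R(x)R(y)+R(xy)=R\big(R(x)y+xR(y)\big).
\end{equation}
We put $\tilde R=\id-R$. The basic example is \emph{minimal subtraction},
where $A=\KK((\eps))$ and $R$ takes the pole part. On the convolution
algebra $\cA=\Hom(\cH,A)$, with product $\star$ and unit $e$, we have the
operators $\cR f=R\circ f$ and $\tilde\cR f=\tilde R\circ f$. The maps
vanishing on $\cH_0$ form an ideal $\cA_1$. Exponentials and logarithms of
linear maps refer to $\star$. They are inverse bijections between the Lie
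algebra $\cL_A$ of $A$-valued infinitesimal characters and the group
$\cG_A$ of $A$-valued characters. Note that $\cR$ preserves $\cL_A$.

For $\phi\in\cG_A$, Bogoliubov's recursion defines the counterterm and the
renormalized map by
\begin{equation}\label{eq:Bog}
 \phi_-=e-\cR\big(\phi_-\star(\phi-e)\big),\qquad \phi_+=\phi_-\star\phi .
\end{equation}
The BCH recursion of~\cite{EGK,EGM} produces the unique $\chi\in\cA_1$
with $\phi=\exp(\cR\chi)\star\exp(\tilde\cR\chi)$. We denote this element
by $\chi_\phi$.

\subsection{The depth of a subtraction formula}

\begin{definition}
The formulas of depth $0$ are the polynomials over $\KK$ in the symbols
$\phi(u)$, $u\in\cH$. The formulas of depth at most $d+1$ are the
polynomials over $\KK$ in expressions $F$ and $R(F)$, where $F$ ranges
over the formulas of depth at most $d$. In minimal subtraction we may also
admit polynomials over $\KK((\eps))$ at each stage, and then speak of
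formulas with Laurent coefficients.
\end{definition}

A formula can be evaluated on any character $\phi$. When we seek a formula
for $\phi_-(h)$, it may depend on $h\in\cH$ in any way, it may involve
graphs unrelated to $h$, and it may have any number of terms. It must not
depend on $\phi$. Formulas are over $\KK$ unless the contrary is stated.

Relation (\ref{eq:RB}) can lower the depth. For instance, it gives
\[
 R\big(R(R(x)y)\,z\big)=R\big(R(x)y\big)R(z)+R\big(R(x)\,y\,\tilde R(z)\big),
\]
with depth three on the left and two on the right. A lower bound has to
take all such identities into account.

\subsection{The derived length of a graph}

The smallest subcoalgebra containing an element $h\in\cH$ is the
finite-dimensional space
\begin{equation}\label{eq:Ch}
 C_h=\mathrm{span}\big\{(f\otimes\id\otimes g)(\Delta\otimes\id)\Delta(h)\;:\;
 f,g\in\cH^*\big\}.
\end{equation}
Restriction to $C_h$ is an algebra homomorphism $\cH^*\to C_h^*$. It maps
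$\cL$ onto a nilpotent Lie algebra $\mathfrak g_h$. As usual we set
$\cL^{(0)}=\cL$ and $\cL^{(d+1)}=[\cL^{(d)},\cL^{(d)}]$.

\begin{definition}
We denote by $\delta(h)$ the derived length of $\mathfrak g_h$. Thus
$\delta(h)$ is the least $d\ge0$ such that $\cL^{(d)}$ vanishes on $C_h$.
\end{definition}

A \emph{balanced commutator} of order $0$ is a single letter. One of order
$d+1$ is a bracket $[c,c']$ of two balanced commutators of order $d$ in
disjoint sets of letters. The space $\cL^{(d)}$ is spanned by the results
of substituting elements of $\cL$ for the $2^d$ letters of a balanced
commutator of order $d$. It therefore vanishes in degrees below $2^d$, and
\begin{equation}\label{eq:log}
 \delta(h)\le\lfloor\log_2n\rfloor+1\qquad(h\in\cH_n,\ n\ge1).
\end{equation}

\section{Examples: QED and rooted trees}
\label{sec:examples}

\subsection{QED}

Let $\cH$ be generated by the one-particle irreducible (1PI) vertex graphs
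and the 1PI electron and photon self-energy graphs of massless QED,
without form-factor labels, and graded by the loop number. For
$X,X'\in\cL$ and a generator $\Gamma$ we have
$(X\star X')(\Gamma)=\sum_\gamma X(\gamma)X'(\Gamma/\gamma)$, where
$\gamma$ runs over the proper 1PI subgraphs of these three types. The
\emph{legs} of a subgraph are the half-edges at its vertices which do not
belong to its internal edges.

\begin{lemma}\label{lem:QED}
Let $a$ be any generator and $b$ a vertex graph, both with $n$ loops.
There is a vertex graph $\Gamma$ with $2n$ loops such that
$(X\star X')(\Gamma)=X(a)X'(b)$ for all $X,X'\in\cL_n$.
\end{lemma}

\begin{proof}
If $a$ is a vertex graph, insert it at the vertex of $b$ which carries the
external photon. Otherwise insert it on an internal line of $b$ of the
right type. We show that the resulting graph $\Gamma$ has no 1PI subgraph
$\gamma\ne a$ with $n$ loops and at most three legs.

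A proper subgraph of a 1PI graph has fewer loops. So neither of $a$ and
$\gamma$ could contain the other. They would also share a vertex, since
otherwise $\gamma$ would be a proper subgraph of $\Gamma/a=b$. Hence some
edge of $\gamma$ outside $a$ ends at a vertex of $a$. Follow a cycle of
$\gamma$ through this edge until it first returns to $a$. This shows that
two legs of $a$ are halves of edges of $\gamma$. In the same way, two legs
of $\gamma$ are halves of edges of $a$.

The remaining leg of $a$, if there is one, is the external photon. Thus
$a\cup\gamma$ has at most one leg besides the external photon. But it must
have two: the external electrons if it contains all vertices of $\Gamma$,
and otherwise two lines leading to the other vertices, because $\Gamma$ is
1PI.
\end{proof}

\begin{proposition}\label{prop:QED}
The largest value of $\delta$ on QED graphs with at most $n$ loops is
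$\lfloor\log_2n\rfloor+1$.
\end{proposition}

\begin{proof}
Let $V_0$ be spanned by the infinitesimal characters $X_{\rm v}$,
$X_{\rm el}$, $X_{\rm ph}$ dual to the three one-loop graphs, and put
$V_{j+1}=[V_j,V_j]$. Then $V_j\subset\cL^{(j)}\cap\cL_{2^j}$. Let
$N_j\subset V_j$ consist of the elements which vanish on all vertex
graphs. If $X,X'\in V_j$ are linearly independent and $[X,X']\in N_{j+1}$,
Lemma~\ref{lem:QED} gives $X'(b)X-X(b)X'=0$ for every vertex graph $b$
with $2^j$ loops. Hence $X,X'\in N_j$.

We claim that $\dim V_j=3$ and $\dim N_j\le1$ for $j\ge1$. Recall that in
the exterior square of a three-dimensional space every element has the
form $X\wedge X'$. The preimage of $N_1$ under the bracket
$\Lambda^2V_0\to V_1$ therefore lies in the line through
$X_{\rm ph}\wedge X_{\rm el}$. Now $[X_{\rm ph},X_{\rm el}]$ takes the
value $1$ on the one-loop electron self-energy with a vacuum polarization
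inserted. So the bracket is injective, and the claim holds for $j=1$. If
it holds for $j$, the preimage of $N_{j+1}$ in $\Lambda^2V_j$ is zero, and
it holds for $j+1$.

For every $j\ge0$, then, some element of $\cL^{(j)}$ is nonzero on a
vertex graph $\Gamma$ with $2^j$ loops, and $\delta(\Gamma)\ge j+1$.
Together with (\ref{eq:log}) this proves the proposition.
\end{proof}

\subsection{Rooted trees}

Subdivergences without overlaps are described by the Hopf algebra of
decorated rooted trees~\cite{CK0}. The \emph{tree-depth} $\td(T)$ of a
tree is $1$ for a single vertex. Otherwise it is
$1+\min_v\max_t\td(t)$, where $v$ runs over the vertices of $T$ and $t$
over the components of $T-v$. It does not depend on the root, and it does
not increase on passing to a subtree, by which we mean a connected set of
vertices.

\begin{proposition}\label{prop:tree}
If the decorations of the rooted tree $T$ are pairwise distinct, then
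$\delta(T)=\td(T)$.
\end{proposition}

\begin{proof}
As the decorations are distinct, (\ref{eq:Ch}) shows that $C_T$ is spanned
by the forests which occur as middle factors in
$(\Delta\otimes\id)\Delta(T)$. The connected ones are exactly the subtrees
$t$ of $T$. The dual elements $X_t$ form a basis of $\mathfrak g_T$, and
\begin{equation}\label{eq:treebracket}
 [X_t,X_{t'}]=
 \begin{cases}
 \pm X_{t\cup t'}&\text{if $t$ and $t'$ are disjoint and joined by an edge,}\\
 0&\text{otherwise.}
 \end{cases}
\end{equation}
Call every tree $0$-splittable, and call a tree $(d+1)$-splittable if the
removal of some edge leaves two $d$-splittable trees. Then
$\mathfrak g_T^{(d)}$ is spanned by the $X_t$ with $t$ $d$-splittable. It
remains to see, as in~\cite{DGT}, that $t$ is $d$-splittable if and only
if $\td(t)>d$.

This is clear for $d=0$. Assume it for $d$. If $t$ is $(d+1)$-splittable,
deleting a vertex leaves one of the two halves intact, so $\td(t)>d+1$. If
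$t$ is not, each edge has a side of tree-depth at most $d$. Orient the
edge away from such a side. Some vertex $v$ has no outgoing edge. All
components of $t-v$ have tree-depth at most $d$, so $\td(t)\le d+1$.
\end{proof}

A ladder with $n$ distinct decorations has
$\delta=\lfloor\log_2n\rfloor+1$. A root carrying any positive number of
leaves, again with distinct decorations, has $\delta=2$. So the gap in
(\ref{eq:log}) can be arbitrarily large.

\section{Renormalization as a factorization of least depth}
\label{sec:main}

In the abelian case Spitzer's identity factorizes $\phi=\exp Z$ as
$\exp(\cR Z)\star\exp(\tilde\cR Z)$. In general we divide $\phi$ by these
two factors and repeat the step on what is left:
\begin{equation}\label{eq:iter}
 \phi_0=\phi,\qquad Z_j=\log\phi_j,\qquad
 \phi_{j+1}=\exp(-\cR Z_j)\star\phi_j\star\exp(-\tilde\cR Z_j).
\end{equation}
The recursion of~\cite{EP1} keeps only the degrees $2^j,\dots,2^{j+1}-1$
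of the logarithm.

\begin{theorem}\label{thm:main}
Let $h\in\cH$ and $\delta=\delta(h)$. Let $(A,R)$ be a commutative unital
Rota--Baxter algebra, with $R$ not necessarily idempotent, and let
$\phi\in\cG_A$.
\begin{enumerate}
\item The maps $\phi_\pm$ are characters with
$\phi=\phi_-^{-1}\star\phi_+$, and on $C_h$ they are the finite products
\begin{equation}\label{eq:product}
\begin{aligned}
 \phi_-&=\exp(-\cR Z_{\delta-1})\star\dots\star\exp(-\cR Z_0),\\
 \phi_+&=\exp(\tilde\cR Z_{\delta-1})\star\dots\star\exp(\tilde\cR Z_0).
\end{aligned}
\end{equation}
\item The values $\phi_-(h)$, $\phi_+(h)$ and $\chi_\phi(h)$ are given by
formulas of depth at most $\delta$ which do not depend on $(A,R)$.
\item In minimal subtraction, no formula of depth less than $\delta$ gives
$\phi_-(h)$ for all characters with values in $\KK[\eps,\eps^{-1}]$, even
if Laurent coefficients are admitted. The same holds for $\phi_+(h)$.
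\end{enumerate}
\end{theorem}

\begin{proof}[Proof of parts 1 and 2]
All $\phi_j$ are characters, so all $Z_j$ lie in $\cL_A$. Restriction to
$C_h$ is an algebra homomorphism $\cA\to C_h^*\otimes A$. It maps $\cL_A$
into $\mathfrak g_h\otimes A$ and turns $\cR$ into $\id\otimes R$. Suppose
that $Z_j$ restricts to an element of $\mathfrak g_h^{(j)}\otimes A$. Then
so do $\cR Z_j$ and $\tilde\cR Z_j$, and the BCH formula gives, on $C_h$,
\[
 Z_{j+1}\equiv-\cR Z_j+Z_j-\tilde\cR Z_j=0
 \pmod{\mathfrak g_h^{(j+1)}\otimes A}.
\]
By induction $Z_j$ vanishes on $C_h$ for $j\ge\delta(h)$. This holds for
every $h$, so the infinite products
\[
\begin{aligned}
 \psi_-&=\cdots\star\exp(-\cR Z_1)\star\exp(-\cR Z_0),\\
 \psi_+&=\cdots\star\exp(\tilde\cR Z_1)\star\exp(\tilde\cR Z_0)
\end{aligned}
\]
are well-defined characters. They reduce to the products in
(\ref{eq:product}) on $C_h$, and (\ref{eq:iter}) gives
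$\psi_-\star\phi=\psi_+$.

By Lemma~\ref{lem:pairs} there is $b\in\cA_1$ with $\psi_-=e-\cR b$ and
$\psi_+=e+\tilde\cR b$. Taking the difference, we find
$b=\psi_-\star(\phi-e)$. So $\psi_\pm$ solve (\ref{eq:Bog}), and
$\psi_\pm=\phi_\pm$. The same lemma gives $\log\phi_-=-\cR b'$ and
$\log\phi_+=\tilde\cR b'$ for some $b'\in\cA_1$, whence
\begin{equation}\label{eq:chi}
 \chi_\phi=b'=\log\phi_+-\log\phi_- .
\end{equation}
Convolution products, exponentials and logarithms do not raise the depth.
Hence each value of $Z_j$ is a formula of depth at most $j$, and part 2
follows from (\ref{eq:product}) and (\ref{eq:chi}).
\end{proof}

\begin{proof}[Proof of part 3]
Let $F$ be a formula with Laurent coefficients of depth at most $d$, where
$d<\delta(h)$. We construct a linear functional which annihilates $F$ but
neither $\phi_-(h)$ nor $\phi_+(h)$.

\medskip\noindent\emph{Step 1: test characters.}
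Some balanced commutator of order $d$ in elements of $\cL$ is nonzero on
$C_h$. By (\ref{eq:Ch}) and the Milnor--Moore theorem, it becomes nonzero
on $h$ itself after multiplication on both sides by suitable products of
elements of $\cL$. Name the elements involved $X_1,\dots,X_n$, one for
each occurrence. We obtain a noncommutative polynomial
\[
 p=u\,c\,v=\sum_wp_w\,w
\]
in the letters of $E=\{1,\dots,n\}$. Here $c$ is a balanced commutator of
order $d$, the words $u$ and $v$ may be empty, and $w=w_1\cdots w_n$ runs
over the words containing each letter once. With
$X_w=X_{w_1}\star\dots\star X_{w_n}$ we have
\begin{equation}\label{eq:witness}
 \sum_wp_w\,X_w(h)\ne0 .
\end{equation}
For $s\in\KK^n$ and $k\in\ZZ^n$ consider the character
\[
 \phi_{s,k}=\exp\Big(\sum_{i\in E}s_i\,\eps^{k_i}X_i\Big).
\]
For $B\subset E$ write $s_B=\prod_{i\in B}s_i$ and
$k(B)=\sum_{i\in B}k_i$. The coefficient of $s_B$ in $\phi_{s,k}$ is
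$\eps^{k(B)}U_B$, where $U_B\in\cH^*$ does not depend on $k$ and
$U_{\{i\}}=X_i$.

\medskip\noindent\emph{Step 2: dependence on the exponents.}
The value $F(\phi_{s,k})$ is a polynomial in $s$. Let $F_{B,j}(k)$ be the
coefficient of $s_B\,\eps^{k(B)+j}$ in it. A family $\cF$ of nonempty sets
is \emph{nested} if any two members are disjoint or comparable under
inclusion. Its \emph{height} is the largest number of members in a chain.
We write $[\,\cdot\,]$ for the indicator of a condition.

We claim that $F_{B,j}=0$ for all $j$ below a bound independent of $k$,
and that each $F_{B,j}$ is a finite $\KK$-linear combination of functions
\begin{equation}\label{eq:cone}
 f(k)=\prod_{I\in\cF}\big[\,k(I)<c_I\,\big],\qquad c_I\in\ZZ,
\end{equation}
with $\cF$ a nested family of subsets of $B$ of height at most $d$.

For constants and for the symbols $\phi(u)$ this holds with $\cF$ empty.
It is preserved by sums. For a product, $(FF')_{B,j}$ is the finite sum of
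the terms $F_{B',j'}F'_{B'',j''}$ with $B=B'\sqcup B''$ and $j=j'+j''$.
The two families in such a term live on disjoint sets, so their union is
nested and its height is the larger of their heights. Finally,
\[
 (RF)_{B,j}=[\,k(B)<-j\,]\,F_{B,j}.
\]
If $B$ is empty the new factor is constant. If $B\in\cF$ it can only
change $c_B$. Otherwise it adjoins $B$ to $\cF$ and raises the height by
one. This proves the claim by induction on the construction of $F$.

\medskip\noindent\emph{Step 3: finite differences.}
Fix a positive integer $M$ larger than all $|c_I|$ occurring in $F_{E,0}$.
For a word $w$ and a subset $N\subset E$ define $k^{w,N}\in\ZZ^n$ by
giving the letter $w_i$ the exponent $-2^{i-1}M$ if $w_i\in N$, and
$2^{i-1}M$ otherwise. For a function $f$ on $\ZZ^n$ put
\[
 \Lambda_w(f)=\sum_{N\subset E}(-1)^{n-|N|}f(k^{w,N}),\qquad
 \Lambda=\sum_wp_w\Lambda_w .
\]
For nonempty $I$ we have $|k^{w,N}(I)|\ge M$, and $k^{w,N}(I)$ is negative
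exactly when the letter of $I$ which comes last in $w$ belongs to $N$.
Summing over $N$, we find for the function (\ref{eq:cone}), provided all
$|c_I|<M$,
\begin{equation}\label{eq:last}
 \Lambda_w(f)=\big[\text{each $i\in E$ is the $w$-last letter of some }I\in\cF\big].
\end{equation}

If $\cF$ does not cover $E$, this is zero for all $w$. Otherwise let $I_i$
be the smallest member of $\cF$ containing $i$. The condition in
(\ref{eq:last}) says that $i$ is the last letter of $I_i$, for every $i$.
If $I_i=I_{i'}$ for some $i\ne i'$, it fails for all $w$. In the remaining
case, order $E$ by setting $i'<i$ when $I_{i'}\subsetneq I_i$, that is,
when $i'\in I_i\setminus\{i\}$. The elements above a given one form a
chain, and no chain has more than $d$ elements. The condition now says
that in $w$ no letter is preceded by a greater one. So
$\Lambda(f)=\lambda(ucv)$ in the notation of Lemma~\ref{lem:forest}, and
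this vanishes by that lemma. We conclude that
\begin{equation}\label{eq:kill}
 \Lambda(F_{E,0})=0 .
\end{equation}

\medskip\noindent\emph{Step 4: the Birkhoff factors.}
Iterating (\ref{eq:Bog}) for $\phi=\phi_{s,k}$ shows that the coefficient
of $s_E\,\eps^{k(E)}$ in $\phi_-(h)$ is
\[
 g(k)=\sum_{(B_1,\dots,B_r)}(-1)^r\,(U_{B_1}\star\dots\star U_{B_r})(h)
 \prod_{i=1}^r\big[\,k(B_1\cup\dots\cup B_i)<0\,\big].
\]
The sum is over the ordered partitions of $E$ into nonempty blocks. By
(\ref{eq:last}), $\Lambda_w$ annihilates every term except the one with
$r=n$ and $B_i=\{w_i\}$. Hence $\Lambda_w(g)=(-1)^nX_w(h)$, and
$\Lambda(g)\ne0$ by (\ref{eq:witness}). If $F$ gave $\phi_-(h)$ on all
$\phi_{s,k}$, we would have $F_{E,0}=g$, since $\KK$ is infinite. This
contradicts (\ref{eq:kill}).

For $\phi_+=\phi_-\star\phi$ the corresponding coefficient differs from
$g$ by terms in which the right-hand factor supplies some of the $s_i$.
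Their families do not cover $E$, so $\Lambda$ annihilates them, and the
same contradiction results.
\end{proof}

If $\cL$ is solvable of derived length $d$, the products
(\ref{eq:product}) with $d$ factors hold at all loop orders, and
Spitzer's identity is the case $d=1$. Part 3 supplies the converse:
formulas of depth $d$ exist for all $h$ only if $\cL^{(d)}=0$. Moreover,
(\ref{eq:product}) applies $\cR$ exactly $\delta(h)$ times. No procedure
built from linear combinations, convolutions and $\cR$ can manage with
fewer applications for all characters, since each one raises the depth by
at most one.

Part 3 covers in particular all formulas which hold for every scheme.
Individual schemes can be simpler. If $R$ is evaluation at a fixed
momentum, for instance, then $\phi_-=R\circ\phi^{-1}$. We also stress that
depth counts successive rounds of subtraction. We make no claim about the
total number of arithmetic operations.

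\section{Diffeomorphisms of the coupling constant}
\label{sec:diffeo}

The graphs which renormalize a coupling $\alpha$ combine into a series
$Q=1+\sum_{n\ge1}Q_n$, with $Q_n\in\cH_n$, which satisfies the Fa\`a di
Bruno formula
\begin{equation}\label{eq:FdB}
 \Delta Q=\sum_{m\ge0}Q^{m+1}\otimes Q_m,\qquad Q_0=1 .
\end{equation}
The bare coupling is the formal diffeomorphism
$\alpha+\sum_{n\ge1}\phi_-(Q_n)\alpha^{n+1}$. For massless $\varphi^3$
theory in six dimensions this is due to Connes and Kreimer~\cite{CK2}. In
QED one forms
$Q=(\Gamma^{\rm v})^2(\Gamma^{\rm el})^{-2}(\Gamma^{\rm ph})^{-1}$ from
the three 1PI Green's functions, and (\ref{eq:FdB}) follows from the
identities $\Delta\Gamma^r=\sum_m\Gamma^rQ^m\otimes\Gamma^r_m$ of
\cite[Eq.~(9)]{vS}. In both theories the $n$-loop vertex graphs occur
linearly in $Q_n$, so that $Q_n\notin(\ker\bar e)^2$.

\begin{theorem}\label{thm:coupling}
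Suppose that $Q$ satisfies (\ref{eq:FdB}) and that no $Q_n$ lies in
$(\ker\bar e)^2$. Then the least depth of a formula giving $\phi_-(Q_n)$
for all characters in minimal subtraction is
$\delta(Q_n)=\lfloor\log_2(n+1)\rfloor$.
\end{theorem}

\begin{proof}
For $X,X'\in\cL$, formula (\ref{eq:FdB}) gives
\[
 [X,X'](Q_n)=\sum_{l+m=n}(m-l)\,X(Q_l)\,X'(Q_m).
\]
Put $n_d=2^{d+1}-1$. We show by induction that $\cL^{(d)}$ vanishes on
$Q_n$ for $n<n_d$, whereas $\cL^{(d)}\cap\cL_n$ does not for $n\ge n_d$.
For $d=0$ this is the hypothesis. For $X,X'\in\cL^{(d)}$, a nonzero term
in the sum requires $l,m\ge n_d$ and $l\ne m$, hence
$n\ge2n_d+1=n_{d+1}$. For such $n$, suitable homogeneous $X$ and $X'$ of
degrees $n_d$ and $n-n_d$ give a nonzero value.

The coalgebra $C_{Q_n}$ contains $Q_n$ and lies in the algebra generated
by $Q_1,\dots,Q_n$. So $\delta(Q_n)$ is the least $d$ with $n<n_d$, and
Theorem~\ref{thm:main} applies.
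\end{proof}

Thus one round of subtractions renormalizes the coupling through two
loops, two rounds through six loops, and three rounds through fourteen.

\section{The role of locality}
\label{sec:local}

Like Theorem~4.1 of~\cite{EK}, the results so far concern all characters.
Dimensionally regularized Feynman rules have a further property. Let
$A=\KK'((\eps))$, where $\KK'$ is a commutative $\KK$-algebra which may
contain functions of the momenta, and let $R$ take the pole part. A change
of the unit of mass replaces $\phi$ by the character $\phi^t$, with
$\phi^t(u)=\mathrm e^{nt\eps}\phi(u)$ for $u\in\cH_n$. One calls $\phi$
\emph{local} if $(\phi^t)_-=\phi_-$ for all $t\in\KK$~\cite{CK2,EGP,KP}.

Let $Y$ be the grading operator and $D=S\star Y$ the Dynkin operator of
$\cH$. If $\phi$ is local, then
$\phi^{-1}\star\phi^t=\phi_+^{-1}\star(\phi^t)_+$ has no poles. Its term
linear in $t$ is $\eps\,\phi\circ D$. We recover the known fact that
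\begin{equation}\label{eq:simple}
 \phi(v)\text{ has at most a simple pole for every }v\in D(\cH).
\end{equation}

\begin{theorem}\label{thm:local}
Let $h\in\ker\bar e$.
\begin{enumerate}
\item There is a formula, depending only on $h$, which gives $\phi_-(h)$
for every local $\phi$ and is a $\KK$-linear combination of terms
\begin{equation}\label{eq:two}
 R\big(\phi(v_1)\big)\cdots R\big(\phi(v_{m-1})\big)\;
 R\Big(\phi(v_m)\,\tilde R\big(\phi(u_1)\big)\cdots\tilde R\big(\phi(u_l)\big)\Big)
\end{equation}
with $m\ge1$, $l\ge0$, $v_i\in D(\cH)$ and $u_j\in\cH$. Hence on local
characters all values of $\phi_-$, $\phi_+$ and $\chi_\phi$ are given by
formulas of depth at most two.
\item If $[X,X'](h)\ne0$ for some $X,X'\in\cL$, no formula of depth at
most one gives $\phi_-(h)$ for all local characters with values in
$\KK[\eps,\eps^{-1}]$.
\end{enumerate}
\end{theorem}

Write $\Res$ and $\CT$ for the coefficients of $\eps^{-1}$ and $\eps^0$.
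By (\ref{eq:simple}), the term (\ref{eq:two}) equals
\begin{equation}\label{eq:value}
 \eps^{-m}\prod_{i=1}^m\Res\phi(v_i)\prod_{j=1}^l\CT\phi(u_j).
\end{equation}
So the counterterms are polynomials in residues and constant terms of
\emph{unrenormalized} amplitudes of graphs and their products. The simple
pole, which determines the $\beta$-function, is linear in these residues.

The proof rests on a lemma about generic series with a simple pole. Let
$P$ be the polynomial ring over $\KK$ in variables $x_{i,k}$ with
$k\ge-1$, and put $x_i=\sum_kx_{i,k}\eps^k\in P((\eps))$. We give
$x_{i,k}$ the weight $k$ and call the variables $x_{i,-1}$ \emph{polar}.
Let $J\subset P$ be the unital subalgebra generated by the constant terms
of all monomials in the $x_i$.

\begin{lemma}\label{lem:weight}
Every monomial $\mu\in P$ of weight $-1$ lies in $\sum_ix_{i,-1}J$.
\end{lemma}

\begin{proof}
We use induction on the number of factors of $\mu$ and, when this is
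fixed, on the number of polar factors. If all factors are polar, there is
only one, and we are done. Otherwise $\mu$ has a factor of weight
$k\ge0$, and consequently at least $k+1$ polar factors. We can then choose
series $y_0,\dots,y_{k+1}$ among the $x_i$, with repetitions allowed, such
that $\mu=\nu\,\mu_0$. Here $\nu$ is a monomial of weight zero, and
\[
 \mu_j=y_{j,k}\prod_{l\ne j}\Res y_l\qquad(0\le j\le k+1),
\]
where $y_{j,k}$ is the coefficient of $\eps^k$ in $y_j$. Put
\[
 \tau_j=\Res y_j\cdot\CT\Big(\prod_{l\ne j}y_l\Big).
\]
In the constant term of this product of $k+1$ series, every term has a
non-polar factor. If it has only one, that factor has weight $k$. Hence
$\tau_j\equiv\sum_{l\ne j}\mu_l$ modulo monomials of weight $-1$ with
$k+2$ factors, at most $k$ of them polar. Solving these relations gives
\[
 \mu_0\equiv\frac1{k+1}\sum_{j=0}^{k+1}\tau_j-\tau_0 .
\]
Now multiply by $\nu$. The neglected terms become monomials of weight $-1$
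with as many factors as $\mu$ and fewer polar ones. Each $\nu\tau_j$ is an
element of $J$ times $\nu\Res y_j$, which has weight $-1$ and fewer
factors than $\mu$. The induction hypothesis applies to all of them.
\end{proof}

For example, let $y_j=a_j\eps^{-1}+b_j+c_j\eps+\cdots$ and
$q_{ij}=\CT(y_iy_j)-\CT(y_i)\CT(y_j)$. The case $k=1$ reads
$2c_0a_1a_2=a_1q_{02}+a_2q_{01}-a_0q_{12}$.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
1. For $u\in\cH_n$ we have $D(u)\equiv nu$ modulo $(\ker\bar e)^2$. So the
algebra $\cH$ has homogeneous generators $v_i\in D(\cH)$. Solving
(\ref{eq:Bog}) expresses $\phi_-(h)$ as $R$ applied to a fixed formula in
finitely many $\phi(v_i)$. By (\ref{eq:simple}) these series are
specializations of the generic $x_i$, so it is enough to rewrite the same
expression in the $x_i$.

Consider the series in $P((\eps))$ whose coefficient of $\eps^k$ has
weight $k$, for every $k$. They form a subalgebra which contains the $x_i$
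and is stable under $R$. Our expression is therefore a finite linear
combination of terms $\mu\,\eps^{-m}$, with $m\ge1$ and $\mu$ a monomial
of weight $-m$. Such a monomial has at least $m$ polar factors. Split off
$m-1$ of them and apply Lemma~\ref{lem:weight} to the rest. A monomial in
the $\phi(v_i)$ has the form $\phi(u)$, so after specialization we obtain
a linear combination of terms (\ref{eq:value}), as required. The
statements on $\phi_+$ and $\chi_\phi$ follow from (\ref{eq:Bog}) and
(\ref{eq:chi}).

2. For $X\in\cL_n$ and $s\in\KK$, the character $\psi=\exp(sX/\eps)$
satisfies
\[
 \psi^t=\psi\star\exp\big(s(\mathrm e^{nt\eps}-1)X/\eps\big),
\]
and the last factor has no poles. So for any character $\rho$ without
poles, $\psi\star\rho$ is local, with counterterm $\psi^{-1}$.

Suppose that a formula $F$ of depth at most one gives $\phi_-(h)$. Since
$R(1)=0$, we can write $F$ as a polynomial in symbols $\phi(u)$ and
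$R(\phi(u))$ with $u\in\ker\bar e$. Let $\phi(u_0)+R(\phi(u_1))$ be its
linear part. After evaluating $F$ on a character we set $\eps=1$. For
$\exp(sX/\eps)$ and $\exp(sX)$, the terms linear in $s$ give
$X(u_0)+X(u_1)=-X(h)$ and $X(u_0)=0$. Hence $X(u_1)=-X(h)$ for all
homogeneous $X\in\cL$.

Next take homogeneous $X,X'\in\cL$ and the two local characters
\[
 \exp(sX/\eps)\star\exp(s'\eps^kX'),\qquad k=0,1 .
\]
They have the same counterterm. At $\eps=1$ they give the same values
$\phi(u)$, and the same values $R(\phi(u))$ to first order in $(s,s')$.
The coefficients of $ss'$ in $F$ can thus differ only through the term
$R(\phi(u_1))$, where the difference is $(X\star X')(u_1)$. This must
vanish. Therefore $[X,X'](h)=-[X,X'](u_1)=0$ for all homogeneous $X$ and
$X'$, and hence for all $X$ and $X'$, contrary to the hypothesis.
\end{proof}

In QED, part 2 applies already to the two-loop graph used in the proof of
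Proposition~\ref{prop:QED}. The optimal depth for local characters is
therefore exactly two from two loops on, while for arbitrary characters it
is $\lfloor\log_2n\rfloor+1$ through $n$ loops.

The formula (\ref{eq:two}) uses the same operations as Bogoliubov's
recursion and contains no explicit $\eps$. This matters, because with
Laurent coefficients and bounded pole orders one could simply read off the
expansions term by term.

Finally, the usual bound of the pole order by the loop number does not by
itself give a depth independent of $\cH$. For formulas over $\KK$ all
$c_I$ in (\ref{eq:cone}) are zero, so we may take $M=1$ in the proof of
Theorem~\ref{thm:main}, and then $|k_i|\le2^{n-1}$. Take a ladder with
$n=2^d$ distinct decorations, each of degree $2^{n-1}$, and let the $X_i$
be dual to its vertices. By (\ref{eq:treebracket}) a balanced commutator
of the $X_i$ is nonzero on the ladder. The test characters have pole order
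at most the degree, and they still exclude depth $d$.

\appendix

\section{Basic facts about Rota--Baxter algebras and forests}

The first lemma is a form of Atkinson's description of Rota--Baxter
algebras~\cite{Atkinson}.

\begin{lemma}\label{lem:pairs}
The set $\cD=\{(-\cR b,\tilde\cR b):b\in\cA_1\}$ is a subalgebra of
$\cA_1\times\cA_1$, closed under degreewise finite sums. Consequently
$(e,e)+\cD$ is closed under products, and $\exp$ and $\log$ map $\cD$ and
$(e,e)+\cD$ into each other.
\end{lemma}

\begin{proof}
Both $\cR$ and $\tilde\cR$ satisfy (\ref{eq:RB}) on $\cA$. For
$b,b'\in\cA_1$ put $b''=b\star b'-(\cR b)\star b'-b\star\cR b'$. The two
relations then read $(\cR b)\star(\cR b')=-\cR b''$ and
$(\tilde\cR b)\star(\tilde\cR b')=\tilde\cR b''$. Closure under degreewise
finite sums holds because $b$ is the difference of the two components.
\end{proof}

A finite partially ordered set is a \emph{forest} if the elements above
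any given element form a chain. For a word $w$ whose letters are distinct
elements of a forest, put $\lambda(w)=1$ if no letter is preceded by a
greater one, and $\lambda(w)=0$ otherwise. Extend $\lambda$ linearly.

\begin{lemma}\label{lem:forest}
Suppose that no chain in the forest has more than $d$ elements. Let $c$ be
a balanced commutator of order $d$, and let $u$ and $v$ be words such that
no letter is repeated in $ucv$. Then $\lambda(ucv)=0$.
\end{lemma}

\begin{proof}
For words $w$ and $w'$ on disjoint sets of letters $B$ and $B'$ we have
\[
 \lambda(ww')=\lambda(w)\,\lambda(w')\,\eta(B,B'),
\]
where $\eta(B,B')$ is $0$ if some element of $B'$ is below an element of
$B$, and $1$ otherwise. So $\lambda(ucv)$ is a multiple of $\lambda(c)$.
It now suffices to prove the following in an arbitrary forest: if $c$ is
balanced of order $j$ and $\lambda(c)\ne0$, then its set of letters has a
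greatest element and contains a chain of $j+1$ elements.

This is clear for $j=0$. Let $c=[c',c'']$, where $c'$ and $c''$ have order
$j$ and sets of letters $B$ and $B'$. Then
\[
 \lambda(c)=\lambda(c')\,\lambda(c'')\,\big(\eta(B,B')-\eta(B',B)\big).
\]
If this is nonzero, the statement holds for $B$ and $B'$ by induction.
After exchanging them if necessary, some $x\in B$ is below some $y\in B'$,
while no element of $B'$ is below an element of $B$. Both $\max B$ and $y$
are greater than or equal to $x$, so they are comparable, and necessarily
$\max B<y\le\max B'$. Thus $\max B'$ is the greatest element of
$B\cup B'$, and it extends a chain of $j+1$ elements in $B$ to one of
$j+2$ elements.
\end{proof}

\end{document}
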